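\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\overline{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{An algebraic characterization of expanding branched coverings of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ha\"issinsky and Pilgrim proved that a postcritically finite branched covering of the sphere with no periodic critical point is homotopic to an expanding map, relative to its postcritical set, exactly when its virtual endomorphism is contracting. We remove both hypotheses. When contraction is measured by relative word lengths, the characterization holds for every branched covering with at least three postcritical points.
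\end{abstract}

\tableofcontents

\section{Introduction}

Let $f:S^2\to S^2$ be an orientation-preserving branched covering of degree $d\ge2$. Its \emph{postcritical set} $P$ is the union of the forward orbits of its critical values, and $f$ is a \emph{Thurston map} if $P$ is finite. We start from the following result.

\begin{thm}[Ha\"issinsky--Pilgrim \cite{HP}]\label{thm:HP}
A Thurston map with no periodic critical point is homotopic relative to $P$ to an expanding map exactly when the virtual endomorphism of its orbifold fundamental group is contracting.
\end{thm}

Bartholdi and Dudko \cite{BD} completed the picture for Thurston maps. They allow periodic critical points and produce expanding Riemannian metrics. Apart from quotients of torus endomorphisms, they show that the only obstructions are Levy cycles, together with Levy arcs if expansion is required on the whole sphere.

Both papers require $P$ to be finite. Expansion does not: a rational map whose Julia set is the sphere and whose critical points are nonrecurrent is expanding \cite{cxc}. In this paper we extend Theorem \ref{thm:HP} to arbitrary branched coverings. Critical points may be periodic or recurrent, and nothing is assumed about the topology of the closure $\cP$.

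\head{Expansion.} As in \cite{HP}, a branched covering $g$ is \emph{expanding} if there is a finite cover of $S^2$ by connected open sets $U$ such that the largest diameter of a component of one of the sets $g^{-n}(U)$ tends to $0$. We say that $f$ and $g$ are \emph{homotopic relative to $P$} if they are joined by a continuous path of branched coverings that agree on $P$ and have the same critical values. A \emph{pseudo-isotopy} is a homotopy $\pi_t:S^2\to S^2$, $0\le t\le1$, such that $\pi_0=\id$ and $\pi_t$ is a homeomorphism for $t<1$.

\head{Algebraic invariants.} The set $P$ is countable, so $X=S^2-P$ and $f^{-1}(X)$ are path connected. Put $G=\pi_1(X)$. The covering $f:f^{-1}(X)\to X$ identifies $\pi_1(f^{-1}(X))$ with a subgroup of index $d$ in $G$. The inclusion $f^{-1}(X)\subset X$ maps this subgroup to $G$. The resulting homomorphism is the \emph{virtual endomorphism} $\phi:G\dashrightarrow G$.

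In general $G$ is not finitely generated. It is, however, generated by finitely many elements together with the images of finitely many local groups $\pi_1(U-P)$, where the $U$ are small disks. We use the associated word lengths in the following form; see \S\ref{sec:words} for the comparison. For a path $\gamma$, let $|\gamma|_r$ be the least number of subpaths of spherical diameter $<r$ into which it can be cut. For $w\in G$, let $\|w\|_r$ be the minimum of $|\gamma|_r$ over the loops representing $w$. Define
\[
\kappa_n(\delta,\ep)=\inf\Big\{\kappa\ge0:\ \sup_{w\in\operatorname{dom}\phi^n}\big(\|\phi^n(w)\|_\ep-\kappa\|w\|_\delta\big)<\infty\Big\}\in[0,\infty].
\]

\begin{defn}\label{defn:contracting}
The virtual endomorphism $\phi$ is \emph{contracting} if there is $\delta>0$ such that $\lim_{n\to\infty}\kappa_n(\delta,\ep)=0$ for every $\ep>0$.
\end{defn}

\begin{thm}[Characterization of expanding branched coverings]\label{thm:main}
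Let $f$ be any branched covering of $S^2$ with $\#P\ge3$. The following are equivalent.
\begin{enumerate}
\item The map $f$ is homotopic relative to $P$ to an expanding map.
\item The virtual endomorphism $\phi$ is contracting.
\item There are an expanding branched covering $g$ and a pseudo-isotopy $\pi_t$ fixing $\cP$ pointwise such that $\pi_1\circ f=g\circ\pi_1$.
\end{enumerate}
\end{thm}

The remaining maps have $\#P=2$. They are equivalent to $z^{\pm d}$ and are never expanding \cite{BM}.

When $P$ is finite, all small scales give comparable lengths, namely word length relative to the peripheral subgroups. Definition \ref{defn:contracting} then takes the familiar form $\limsup_n\kappa_n(r,r)^{1/n}<1$. For the maps of Theorem \ref{thm:HP}, the two theorems together show that it agrees with contraction on the orbifold group.

If the critical orbits are already repelling, the criterion reduces to one inequality.

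\begin{cor}\label{cor:one}
Suppose $\#P\ge3$. Suppose also that, for some $r_0>0$, the components of $f^{-n}(B)$ that meet $\cP$ have diameters tending to $0$, uniformly over round disks $B$ of radius $r_0$. Then for each sufficiently small $r$, the map $f$ is homotopic relative to $P$ to an expanding map if and only if $\kappa_n(r,r)<1$ for some $n$.
\end{cor}

When $P$ is dense, Theorem \ref{thm:main} characterizes expansion of $f$ itself. It is then natural to ask when $f$ can be collapsed to an expanding map if points of $P$ are allowed to merge. This is governed by contraction at a fixed pair of scales.

To state the result, let $Q$ be a finite set with $\#Q\ge3$. It cuts a Jordan curve through $Q$ into edges. The \emph{star} of $q\in Q$ is the complement in $S^2$ of the closed edges not containing $q$. We call $r$ \emph{fine} for $Q$ if, for some such curve, every set of diameter $<r$ lies in a star. All small $r$ are fine. A continuous surjection between spheres is \emph{cell-like} if its fibers are nonseparating continua.

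\begin{thm}[Expanding factors]\label{thm:factor}
Let $Q_0\subset P$ be a finite set with at least three points that contains the critical values, and put $Q=Q_0\cup f(Q_0)$. The following are equivalent.
\begin{enumerate}
\item A cell-like map that is injective on $Q$ semiconjugates $f$ to an expanding branched covering.
\item After $f$ is conjugated by a suitable homeomorphism, there is a scale $\delta$, fine for $Q$, such that $\kappa_n(\delta,\delta/20)\to0$.
\end{enumerate}
\end{thm}

We now describe the proofs.

\head{Necessity.} An expanding map pulls a chain of small sets back to a chain of much smaller sets. An isotopy relative to $P$ changes the lengths $\|\cdot\|_\ep$ only by additive constants, which $\kappa_n$ ignores.

\head{Sufficiency.} The overall plan is that of \cite{HP}: form a quotient, recognize it as a sphere by Moore's theorem, and reach it by a pseudo-isotopy. Our equivalence relation is a version of Nekrashevych's asymptotic equivalence \cite{N}. Two steps of this plan need new arguments.

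First, \cite{HP} shows that fibers do not separate by using eventual periodicity and bounded local degrees. Neither is available here. We show instead that a neighborhood of a fiber carries only peripheral loops relative to suitable finite subsets of $P$. It follows that filling in the holes of the fibers is compatible with $f$, and this forces the holes to be empty.

Second, the classical shrinking theorem does not keep an infinite closed set fixed. We prove a relative version, Proposition \ref{prop:shrink}, under a tameness condition, and we deduce tameness from contraction at small scales.

\head{Outline.} Topological and algebraic preliminaries occupy \S\S2 and 3. In \S4 we show that loops whose powers are short are homotopically small. The expanding model is constructed in \S5, and the relative shrinking theorem is proved in \S6. The proofs are completed in \S\S7 and 8.

\head{Remark.} The Levy criterion of \cite{BD} does not extend to infinite $P$; see \S\ref{sec:levy}. We do not obtain a replacement for it, nor do we construct a smooth expanding metric. Expanding quotients of postcritically finite maps are studied in \cite{DHS}.

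\section{Branched coverings}

\subsection{Paths}

Put $X_n=f^{-n}(X)$ and $\Omega=S^2-\cP$. Then $X_{n+1}\subset X_n$, and $f^n:X_n\to X$ is a covering. Homotopies of paths fix endpoints. For a path $\gamma$ in $X$, let $\|\gamma\|_r$ be the minimum of $|\cdot|_r$ over its homotopy class in $X$. When $\delta$ is understood, we write
\[ \ell_n(\gamma)=|f^n\circ\gamma|_\delta. \]

The complement of $X_n$ is countable. Hence every path can be uniformly approximated by a path in $X_n$, without moving those endpoints that already lie in $X_n$. A close approximation does not increase $\ell_n$, because the definition uses strict inequalities. We call this \emph{perturbing the path into $X_n$}.

\subsection{Homotopies and isotopies}

The next lemma is well known for Thurston maps.

\begin{lemma}\label{lem:isotopy}
If $f$ and $g$ are homotopic relative to $P$, then for each $n$ we have $f^n=g^n\circ h_n$, where $h_n$ is isotopic to the identity relative to $P$.
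\end{lemma}

\begin{proof}
Let $f_t$ be the homotopy. Points of $f_t^{-1}(y)$ have positive local degree, so they persist under small changes of $t$. Thus $\#f_t^{-1}(y)$ is lower semicontinuous in $t$. It equals $d$ at regular values, and its sum over the critical values is fixed by the Riemann--Hurwitz formula. So it is constant, and the points of $f_t^{-1}(y)$ move continuously without colliding.

Let $k_t(x)\in f_t^{-1}(f(x))$ be the track starting at $x$. If $y'$ is near $y$, then each track over $y'$ stays near the finitely many disjoint tracks over $y$, and hence near one of them. Therefore $k_t$ is an isotopy. It fixes $P$, and $f=g\circ k_1$. Lifting $k_t$ by iterates of $g$ gives the lemma by induction.
\end{proof}

\subsection{Cell-like maps}

Under a cell-like map, preimages of connected sets are connected. In particular, the preimage of a Jordan domain is a domain with connected complement. We also use that a proper nonseparating continuum in $S^2$ is the intersection of the Jordan domains containing it. We quote two further results.

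\begin{thm}[Moore {\cite[Theorem 25.1]{D}}; Bonk--Meyer {\cite[Theorem 13.2]{BM}}]\label{thm:moore}
Let $\sim$ be a closed equivalence relation on $S^2$ with more than one class, all of whose classes are nonseparating continua. Then $S^2/{\sim}$ is a sphere. If $f$ maps each class onto a class, then the induced map is a branched covering of degree $d$, whose critical points are the images of those of $f$.
\end{thm}

\begin{thm}[Siebenmann {\cite[Theorem A and its Complement]{Si}}, in dimension two]\label{thm:sieb}
Let $\pi:M\to M'$ be a proper cell-like map between metric surfaces without boundary, and let $e:M\to(0,\infty)$ be continuous. There is a homotopy $u_t$ such that $u_1=\pi$, each $u_t$ with $t<1$ is a homeomorphism, and $\dist(u_t(x),\pi(x))<e(x)$ for all $x$ and $t$.
\end{thm}

\subsection{Levy cycles and Levy arcs}\label{sec:levy}

Yampolsky and Zakeri \cite{YZ} exhibit quadratic rational maps $f$ with two fixed Siegel disks, each bounded by a Jordan curve through a critical point. On each curve $f$ is conjugate to an irrational rotation. The curves are distinct, since $f$ is not injective, and hence they are disjoint. Their union is $\cP$. This set contains no periodic point, so there is no Levy arc.

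The only essential simple closed curve in $\Omega$, up to homotopy, is the core of the annulus $A$ between the two curves. Suppose it were homotopic to one of its degree one lifts under $f^n$. Then an essential subannulus of $A$ would map conformally onto $A$, and so would equal $A$. This is impossible, because $A$ contains a preimage of the center of a Siegel disk. So there is no Levy cycle.

Nevertheless, no map that agrees with $f$ on $P$ is expanding, since the preimages of a small arc along $\cP$ do not shrink.

\section{Algebraic constructions}

\subsection{The virtual endomorphism}

Fix a basepoint $b\in X$ and a path in $X$ from $b$ to a point of $f^{-1}(b)$. Concatenating $n$ successive lifts of this path, starting with the path itself, gives a path $\alpha_n$ from $b$ to a point $b_n\in f^{-n}(b)$. The domain of $\phi^n$ consists of the classes of loops whose lift at $b_n$ under $f^n$ is closed. Their images are these lifts, conjugated by $\alpha_n$.

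\begin{lemma}\label{lem:paths}
The number $\kappa_n(\delta,\ep)$ is the infimum of those $\kappa\ge0$ for which there is a constant $C$ such that
\begin{equation}\label{eq:paths}
\|\gamma\|_\ep\le\kappa\,\ell_n(\gamma)+C\qquad\text{for every path $\gamma$ in $X_n$.}
\end{equation}
\end{lemma}

\begin{proof}
Applying \eqref{eq:paths} to the lift of a shortest representative of $w$ gives $\kappa_n(\delta,\ep)\le\kappa$. Conversely, join each endpoint of $\gamma$ to $b_n$ by a spherical geodesic, perturbed into $X_n$. By uniform continuity, $|\cdot|_\ep$ and $\ell_n$ are bounded on these paths independently of $\gamma$. Now apply the definition of $\kappa_n$ to the image of the resulting loop under $f^n$.
\end{proof}

In particular, $\kappa_n$ does not depend on the choices made. It does not increase when $\delta$ decreases or $\ep$ increases. Whenever the right side is finite, the definition gives
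\begin{equation}\label{eq:submult}
\kappa_{m+n}(\delta,\ep)\le\kappa_m(\delta,r)\,\kappa_n(r,\ep).
\end{equation}

\subsection{Word lengths}\label{sec:words}

Let $\mathcal U$ be a finite cover by small round disks. For each $U\in\mathcal U$, choose a point of $U-P$ and a path in $X$ joining it to $b$. This determines a subgroup $G_U<G$, the image of $\pi_1(U-P)$. For each intersecting pair $U,U'$, choose also one element given by a path in $(U\cup U')-P$ that passes from the first point through $U\cap U'$ to the second. Let $\|\cdot\|_{\mathcal U}$ be word length with respect to these elements and all elements of the groups $G_U$. This is a relative word length of the kind used in \cite{F}.

Cutting loops into pieces shows that $\|w\|_{\mathcal U}\le C\|w\|_r$ if $r$ is a Lebesgue number of $\mathcal U$. In the other direction, $\|w\|_r\le C(\|w\|_{\mathcal U}+1)$ if $r$ exceeds the mesh of $\mathcal U$. So Definition \ref{defn:contracting} can be stated with two covers in place of $\delta$ and $\ep$. It is a property of $\phi$ and the local subgroups of $G$.

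\section{Topological consequences of contraction}

Let $Q$ be finite with $\#Q\ge3$. A loop in $S^2-Q$ is \emph{peripheral} if it is freely homotopic to a power, possibly trivial, of a small circle around a point of $Q$.

We note two facts about fine scales. If $r$ is fine for $Q$, then distinct points of $Q$ are at distance $\ge r$. If $Q$ consists of three points at mutual distances $\ge2r$, then $r$ is fine for $Q$. For the second fact, use the round circle through $Q$: an open round disk of radius $r$ meets it in a connected set containing at most one vertex.

\begin{lemma}\label{lem:gap}
Suppose $r$ is fine for $Q$ and $\omega$ is a nonperipheral loop in $S^2-Q$. Then every loop $\gamma$ homotopic to $\omega^k$ in $S^2-Q$ satisfies $|\gamma|_r\ge k/2$.
\end{lemma}

\begin{proof}
The lifted edges cut the universal cover into ideal polygons with $\#Q$ sides. Let $T$ be the dual tree. Each component of the preimage of a punctured star corresponds to a line in $T$, which we call a fan. The stabilizer of a fan is peripheral. Distinct fans share at most one edge, since two sides of a polygon share at most one ideal vertex.

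The element $\omega$ translates an axis in $T$ by some $\tau\ge1$. If a fan $L$ contained $\tau+2$ edges of this axis, then $L$ and $\omega L$ would share two edges, and $\omega$ would stabilize $L$. So a fan contains at most $\tau+1\le2\tau$ edges of the axis. A lift of $\gamma$ crosses $k\tau$ distinct edges of the axis, and each piece of diameter $<r$ lifts into a fan. The bound follows.
\end{proof}

The next lemma is uniform over all finite subsets of $P$.

\begin{lemma}\label{lem:anchor}
Let $D_1\subset D_2$ be concentric open round disks whose radii differ by at least $\ep$ and whose boundaries miss $P$. Suppose $\#(D_1\cap P)\ge2$. Let $\gamma$ be a path in $X_n$ such that
\begin{enumerate}
\item each endpoint lies in an open round disk $B\subset D_1$ that meets $P$ and satisfies $\diam f^n(B)<\delta$;
\item $\kappa_n(\delta,\ep)\,(2\ell_n(\gamma)+2)<1$.
\end{enumerate}
Then for every finite $Q\subset P$, the path $\gamma$ is homotopic in $S^2-Q$ to a path in $D_2$.
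\end{lemma}

\begin{proof}
Enlarge $Q$ so that it meets both disks in (1) and has at least two points in $D_1$. In those disks choose loops $a,a'$ in $X_n$, based at the start and at the end of $\gamma$, each freely homotopic in $S^2-Q$ to a small circle around a point of $Q\cap D_1$. Neither loop is conjugate to a power of $\partial D_1$. Indeed, each is nontrivial in the complement of some pair of points of $Q\cap D_1$, where $\partial D_1$ is trivial.

Let $T$ be the tree dual to the lifts of $\partial D_1\cup\partial D_2$ in the universal cover of $S^2-Q$. A lift of $\gamma$ runs from a vertex $v$ to a vertex $v'$, both lying over $D_1$. If no vertex of $[v,v']$ lies over the exterior of $D_2$, the conclusion holds. Suppose that one does.

The element $a$ fixes $v$ and no edge, and $\gamma a'\gamma^{-1}$ fixes $v'$ and no edge. Their product $\omega=a\gamma a'\gamma^{-1}$ therefore translates an axis containing $[v,v']$ by twice the length of this segment \cite[\S I.6]{Se}. So any loop homotopic to $\omega^k$ passes from $D_1$ to the exterior of $D_2$ and back at least $k$ times. Hence $\|\omega^k\|_\ep\ge k$. But $\ell_n(\omega^k)\le k(2\ell_n(\gamma)+2)$. For large $k$, this contradicts (2) and Lemma \ref{lem:paths}.
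\end{proof}

Call a round circle $c$ \emph{generic} if it misses $P$, separates $P$, and each point of $c\cap\cP$ is a limit of points of $P$ from both sides of $c$. Among small circles centered at $p\in\cP$, all but countably many are generic. This is because the function $\dist(p,\cdot)$ on $\cP$ has only countably many local extreme values.

\begin{lemma}\label{lem:omega}
Let $D$ be an open round disk with generic boundary $c$, and let $\gamma$ be a path in $\Omega$ with endpoints in $D$. If $\gamma$ is homotopic into $D$ in $S^2-Q$ for every finite $Q\subset P$, then it is homotopic into $D$ in $\Omega$.
\end{lemma}

\begin{proof}
Homotope $\gamma$ in $\Omega$ so that it is transverse to $c$ with the fewest crossings, and suppose that crossings remain. For each $Q$, the itinerary of $\gamma$ in the tree dual to the lifts of $c$ is closed, so it backtracks. Thus some subpath $\beta$ between consecutive crossings is homotopic in $S^2-Q$ to a path $\sigma$ in $c$. There are finitely many such subpaths, so a single $\beta$ works for all $Q$. Once $Q$ has points on both sides of $c$, the class of $\sigma$ in $c$ is determined. We may therefore take $\sigma$ independent of $Q$, and either constant or locally injective.

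Suppose $\sigma$ passes through a point $z\in\cP$. Choose $q,q'\in P$ near $z$ on opposite sides of $c$, joined by a short segment that misses $\beta$. The loop $\beta\sigma^{-1}$ has nonzero algebraic intersection with this segment. So it is nontrivial in $S^2-\{q,q'\}$, a contradiction. Hence $\sigma$ lies in $\Omega$.

Take a compact connected surface $Z\subset\Omega$ containing $\beta\sigma^{-1}$, and add to $Z$ the complementary disks that miss $\cP$. Let $Q$ consist of one point of $P$ from each remaining disk. Then $Z\to S^2-Q$ is a homotopy equivalence, so $\beta$ is homotopic to $\sigma$ in $\Omega$. This removes two crossings, contrary to minimality.
\end{proof}

\section{The model map}\label{sec:model}

In this section $Q_0$ and $Q$ are as in Theorem \ref{thm:factor}, the scale $\delta$ is fine for $Q$, and
\[ \kappa_n(\delta,\delta/20)\to0. \]

\subsection{The equivalence relation}

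Let $d_n(x,y)\ge1$ be the minimum of $\ell_n(\gamma)$ over all paths in $S^2$ from $x$ to $y$. The function $d_n$ is symmetric and satisfies the triangle inequality. Its sublevel sets $\{d_n\le L\}$ are open. In particular, $d_n(x,y)=1$ for $y$ near $x$.

\begin{lemma}\label{lem:coarse}
There is an integer $R_0$ with the following property. For each $L$ there is $n(L)$ such that, for all $m\ge0$ and $n\ge n(L)$,
\[ d_{m+n}(x,y)\le L\quad\Longrightarrow\quad d_m(x,y)\le R_0. \]
\end{lemma}

\begin{proof}
Choose $N$ such that $\kappa_n(\delta,\delta)<1/2$ for $n\ge N$, and first let $N\le n<2N$. Take a path $\gamma$ realizing $d_{m+n}(x,y)$ and perturb it into $X_{m+n}$. Apply \eqref{eq:paths} to $f^m\circ\gamma$, and lift the resulting homotopy by the covering $f^m:X_m\to X$. This gives
\[ d_m(x,y)\le\tfrac12d_{m+n}(x,y)+C, \]
with an integer $C$ independent of $m,n,x,y$. Every $n\ge N$ is a sum of $\lfloor n/N\rfloor$ integers in $[N,2N)$. Hence $d_m\le2^{-\lfloor n/N\rfloor}d_{m+n}+2C$, and $R_0=2C+1$ works.
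\end{proof}

Declare $x\sim y$ if $\sup_nd_n(x,y)<\infty$, and let $E_x$ be the class of $x$. By Lemma \ref{lem:coarse}, boundedness along a subsequence already implies $d_m(x,y)\le R_0$ for all $m$. A limit of equivalent pairs satisfies $d_m\le R_0+2$ for all $m$, so the relation is closed.

Put $R=R_0+1$ and
\[ U_n(x)=\{y:d_n(x,y)\le R\}. \]
This set is open, and each of its points is joined to $x$ inside it by a path with $\ell_n\le R$. For $n\ge n(R+1)$, Lemma \ref{lem:coarse} gives $\overline{U_{m+n}(x)}\subset U_m(x)$. Consequently $E_x=\bigcap_nU_n(x)$ is a continuum, and every neighborhood of $E_x$ contains $U_n(x)$ for all large $n$.

\begin{lemma}\label{lem:onto}
For every $x$ we have $f(E_x)=E_{f(x)}$.
\end{lemma}

\begin{proof}
The inequality $d_n(f(x),f(y))\le d_{n+1}(x,y)$ gives one inclusion. For the other, let $z\sim f(x)$. Lift a path realizing $d_n(f(x),z)$ to a path starting at $x$. It ends at a point $y_n\in f^{-1}(z)$ with $d_{n+1}(x,y_n)\le R_0$. Some point occurs infinitely often among the $y_n$, and it is equivalent to $x$.
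\end{proof}

\subsection{The fibers}

Let $U=U_n(x)$. Choose a round disk $B$ about $x$ with $\diam f^n(B)<\delta$, and a basepoint $x_0\in B\cap X_n$. Each point of $U\cap X_n$ is joined to $x_0$ by a path in $U\cap X_n$ with $\ell_n\le R+1$. We call these paths \emph{spokes}. Cutting a loop into small pieces and inserting spokes proves the following.

\begin{itemize}
\item[$(*)$] For every finite $Q'\subset P$, the group $\pi_1(U-Q',x_0)$ is generated by loops in $U\cap X_n$ with $\ell_n\le2R+3$.
\end{itemize}

\begin{lemma}\label{lem:peripheral}
Suppose $\kappa_n(\delta,\ep)(4R+6)<1/2$, and let $\ep$ be fine for a finite set $Q'\subset P$. Then for each $x$ there is $q\in Q'$ such that $Q'-\{q\}$ misses $U_n(x)$ and lies in one component of $S^2-E_x$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:paths} and \ref{lem:gap}, every loop in $X_n$ with $\ell_n\le4R+6$ is peripheral in $S^2-Q'$. This applies to the generators in $(*)$ and to the products $ab^{\pm1}$ of any two of them.

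Uniformize $S^2-Q'$, so that nontrivial peripheral elements become parabolic elements of $\mathrm{PSL}_2(\mathbb R)$. Two parabolics $a,b$ with different fixed points can be normalized to
$\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$.
The traces of $ab^{\pm1}$ are $2\pm st$, so one of these products is hyperbolic. It follows that all the generators lie in one peripheral cyclic subgroup, belonging to a point $q\in Q'$.

Thus every loop in $U_n(x)-Q'$ is trivial in the complement of $Q'-\{q\}$, a set with at least two points. So $U_n(x)$ contains no point of $Q'-\{q\}$, and no Jordan curve in $U_n(x)-Q'$ separates this set. If $E_x$ separated it, then so would some boundary curve of a small surface neighborhood of $E_x$.
\end{proof}

\begin{lemma}\label{lem:diam}
If $\ep\le\delta/20$ and $\kappa_n(\delta,\ep)\to0$, then $\diam(E_x\cap\cP)\le2\ep$ for every $x$.
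\end{lemma}

\begin{proof}
Suppose $p,p'\in E_x\cap\cP$ are at distance $>2\ep$. Since $Q$ has at least three points and is $\delta$-separated, some $z\in Q$ is at distance $\ge\delta/2$ from both. Fix $n$ as in Lemma \ref{lem:peripheral}, and choose $p_0,p_0'\in P\cap U_n(x)$ very near $p,p'$. The points of $Q'=\{p_0,p_0',z\}$ are at mutual distances $\ge2\ep$, so $\ep$ is fine for $Q'$. But $U_n(x)$ contains two points of $Q'$, contrary to Lemma \ref{lem:peripheral}.
\end{proof}

\begin{lemma}\label{lem:nonsep}
Each class contains at most one point of $Q$ and does not separate $S^2$.
\end{lemma}

\begin{proof}
Let $E$ be a class. By Lemma \ref{lem:peripheral}, some component $W_E$ of $S^2-E$ contains all but at most one point of $Q$. It is unique because $\#Q\ge3$. The set $\widehat E=S^2-W_E$ is a nonseparating continuum, and $\partial\widehat E\subset E$.

We claim that $f(\widehat E)\subset\widehat{f(E)}$. Let $D\supset\widehat{f(E)}$ be a Jordan domain containing at most one point of $Q$, and let $\widetilde D$ be the component of $f^{-1}(D)$ containing $E$. All critical values lie in $Q$. So $\widetilde D$ is simply connected and contains at most one point of $f^{-1}(Q)\supset Q_0$. The connected set $S^2-\widetilde D$ therefore misses $E$ and contains two points of $Q$. It must lie in $W_E$. Hence $\widehat E\subset\widetilde D$ and $f(\widehat E)\subset D$. Intersecting over all $D$ proves the claim.

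By induction, $f^n(\widehat E)\ne S^2$ for every $n$. Let $y\in\widehat E$. Join $f^n(y)$ by a spherical geodesic to a point outside $f^n(\widehat E)$, and lift this geodesic to a path starting at $y$. The lift leaves $\widehat E$, so it meets $E$. The value of $|\cdot|_\delta$ on shortest spherical geodesics is bounded. So for $x\in E$ the numbers $d_n(x,y)$ are bounded, and $y\in E$. Thus $\widehat E=E$.
\end{proof}

By Theorem \ref{thm:moore}, the quotient $J=S^2/{\sim}$ is a sphere. The projection $\pi:S^2\to J$ is cell-like and injective on $Q$, and it semiconjugates $f$ to a branched covering $g:J\to J$.

\subsection{Expansion}

\begin{prop}\label{prop:expanding}
The map $g$ is expanding.
\end{prop}

\begin{proof}
We first show that each class $E$ has an open neighborhood $U$ such that the components of $f^{-m}(U)$ have $d_m$-diameter bounded independently of $m$.

\head{Case 1: some neighborhood of $E$ contains at most one point of $P$.} Take such a neighborhood $U$ that is a Jordan domain. Identify $\overline U$ with the closed unit disk so that the point of $P\cap U$, if there is one, is the center. Each component of $f^{-m}(U)$ contains exactly one preimage of the center. Lifts of radii join it to every other point of the component, and $|\cdot|_\delta$ is bounded on radii.

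\head{Case 2: every neighborhood of $E$ contains two points of $P$.} Pick $p\in E\cap\cP$. Choose round disks $D_1,D_2$ about $p$ whose boundaries miss $P$, with radii in $(\delta/5,\delta/4)$ and $(\delta/3,2\delta/5)$ respectively. By Lemma \ref{lem:diam}, $E\cap\cP\subset D_1$. Fix $n$ so large that $U=U_n(p)$ satisfies $U\cap\cP\subset D_1$ and that $\kappa_n(\delta,\delta/20)(4R+8)<1$. Then $\#(D_1\cap P)\ge2$.

Let $Q'$ be the set of critical values of $f^m$, and take the basepoint $x_0$ very near $p$. Lemma \ref{lem:anchor} applies to each generator in $(*)$. Hence every loop in $U-Q'$ based at $x_0$ is homotopic in $S^2-Q'$ into $D_2$, a set of diameter $<\delta$. By \eqref{eq:paths}, all spokes satisfy $\|\cdot\|_\delta\le C'$, where $C'$ is independent of $m$. So every path in $U\cap X_n$ is homotopic in $S^2-Q'$ to a path with $|\cdot|_\delta\le2C'+1$. Given a path in $f^{-m}(U)$, perturb it into $X_{m+n}$, apply this to its image under $f^m$, and lift the homotopy. This gives the bound $2C'+3$.

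\medskip
Now cover $J$ by finitely many connected open sets $V$ such that each $\pi^{-1}(V)$ lies in one of these neighborhoods. The preimage under $\pi$ of a component of $g^{-m}(V)$ is connected. So its $d_m$-diameter is at most a constant $L$.

If $g$ were not expanding, there would be $m_j\to\infty$ and points $x_j\to x$, $y_j\to y$ with $d_{m_j}(x_j,y_j)\le L$ and $\pi(x)\ne\pi(y)$. But Lemma \ref{lem:coarse} gives $d_m(x,y)\le R_0+2$ for every $m$, so $x\sim y$.
\end{proof}

\section{Shrinking relative to a closed set}

This section involves no dynamics. Let $F\subset S^2$ be closed with $\#F\ge2$, and here write $\Omega=S^2-F$. The universal cover of a disconnected surface means the union of the universal covers of its components.

A \emph{crosscut} is a path, not necessarily simple, whose endpoints lie in $F$ and whose other points lie in $\Omega$. For an open set $D$, the \emph{sheets over $D$} are the components of the preimage of $D\cap\Omega$ in the universal cover of $\Omega$. A crosscut with endpoints in $D$ \emph{compresses into $D$} if a lift of its interior begins and ends in the same sheet. Equivalently, a homotopy in $\Omega$ of a compact middle portion moves the crosscut into $D$.

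Let $J$ be a sphere, equipped with a round metric. A cell-like map $\pi:S^2\to J$ is \emph{tame along $F$} if it is injective on $F$ and the following holds. For each $p\in F$ and each open neighborhood $D$ of $p$, there is a neighborhood $V$ of $\pi(p)$ such that every crosscut in $\pi^{-1}(V)$ compresses into $D$. Tameness is preserved when $\pi$ is precomposed with a homeomorphism fixing $F$ pointwise.

\begin{prop}\label{prop:shrink}
If $\pi$ is tame along $F$, then $\pi=\theta\circ\pi_1$, where $\theta:S^2\to J$ is a homeomorphism and $\pi_t$ is a pseudo-isotopy fixing $F$ pointwise.
\end{prop}

The main step is to move curves off the fibers that meet $F$.

\begin{lemma}\label{lem:engulf}
Suppose $\pi$ is tame along $F$. Let $V\subset J$ be a Jordan domain not containing $\pi(F)$, and put $W=\pi^{-1}(V)$. Let $\Gamma$ be a finite union of disjoint smooth Jordan curves in $\Omega$, none of them contained in $W$. Let $A\subset\pi(F)$ be compact, with $A\cap\pi(\Gamma)\subset V$. Then a smooth isotopy with compact support in $M=W\cap\Omega$ moves $\Gamma$ off $\pi^{-1}(A)$.
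\end{lemma}

\begin{proof}
A loop in $M$ that is trivial in $\Omega$ is trivial in $M$. To see this, put it in a compact connected subsurface of $M$, and add the complementary disks that miss $F$. These disks lie in $W$, because $S^2-W$ is connected and meets $F$. The fundamental group of the enlarged surface injects into that of $\Omega$.

The components of $\Gamma\cap M$ are open arcs. Their lifts to the universal cover $\widetilde M$ are properly embedded lines with trivial stabilizers, which we call \emph{walls}. The complementary regions are \emph{chambers}. In each component of $\widetilde M$, the chambers and walls are the vertices and edges of a tree.

\head{Labels.} Call an open set $O\subset V$ \emph{good} if every crosscut in $\pi^{-1}(O)$ lifts to $\widetilde M$ with both ends in one chamber. Open subsets of $V-\pi(\Gamma)$ are good. If $p\in F\cap W$, then $\pi(p)$ has a good neighborhood. This follows from tameness, applied to a disk $D\subset W-\Gamma$ about $p$, and from the first paragraph.

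By compactness, there is $\eta>0$ such that, for each $a\in A$ with $\dist(a,\pi(\Gamma))\le\eta$, the closed ball $\overline B(a,3\eta)$ lies in a good set. For $a\in A\cap V$, let $V_a$ be the component of $V\cap B(a,\eta)$ containing $a$. The union of two intersecting sets $V_a$ is good. Moreover, those $V_a$ that meet $\pi(\Gamma)$ all lie in one compact subset of $V$.

Choose a smooth surface with boundary $Z$, closed in $W$, such that $\partial Z$ is transverse to $\Gamma$ and
\[ \pi^{-1}(A)\cap W\ \subset\ Z\ \subset\ \bigcup_a\pi^{-1}(V_a). \]
Each $y\in Z\cap M$ has a \emph{leash}: a path inside some $\pi^{-1}(V_a)$ that starts at $y$ and meets $F$ exactly at its end. Given a lift $\tilde y$, let $v(\tilde y)$ be the chamber in which the lifted leash ends. Two leashes of $y$ form a crosscut over a good set, so $v$ is well defined. It is locally constant, since a leash can be extended by a short initial segment. It is also equivariant.

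If $y$ has a leash missing $\Gamma$, then $\tilde y\in v(\tilde y)$. This is the case outside a compact subset of $W$, and also near each point of $Z\cap F$. We have proved the following.
\begin{itemize}
\item[$(\dagger)$] There is a locally constant equivariant map $v$ from the preimage of $Z\cap M$ to the set of chambers, such that $\tilde y\in v(\tilde y)$ whenever $y$ lies outside some compact subset of $M$.
\end{itemize}

\head{Minimal position.} Property $(\dagger)$ persists when $\Gamma$ is moved by an isotopy with compact support in $M$ and $Z$ is kept fixed; the labels are transported by the lifted isotopy. It implies that $Z\cap\Gamma$ is compact. Move $\Gamma$ in this way so that it is transverse to $\partial Z$ with the fewest intersection points. It suffices to show that now $Z\cap\Gamma=\emptyset$.

Suppose not. Then $Z\cap\Gamma$ is a nonempty finite union of arcs. Define the \emph{depth} of $y\in(Z\cap M)-\Gamma$ to be the distance in the tree from the chamber containing $\tilde y$ to $v(\tilde y)$. Depth is locally constant and changes by $\pm1$ across $\Gamma$. Among the components of $(Z\cap M)-\Gamma$ adjacent to $\Gamma$, choose one of maximal depth. Its depth is positive, so by $(\dagger)$ it is relatively compact in $M$.

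Let $Y$ be a component of its preimage. Depth decreases across every wall adjacent to $Y$. So there is only one such wall, namely the first wall on the way to $v(Y)$. The stabilizer of $Y$ preserves this wall and is therefore trivial. Hence $\overline Y$ is compact, and some lifted arc of $\partial Z$ in its boundary has both ends on the wall.

The usual innermost disk argument \cite[\S1.2]{FM} now gives an embedded bigon in $M$ between $\Gamma$ and $\partial Z$. Pushing $\Gamma$ across it removes two intersection points, a contradiction.
\end{proof}

\begin{lemma}\label{lem:clear}
Suppose $\pi$ is tame along $F$. Let $\Gamma$ be a finite union of disjoint smooth Jordan curves in $\Omega$, and let $\eta>0$. There is an isotopy $h_t$ with compact support in $\Omega$ such that $h_0=\id$, each $\pi\circ h_t$ is $\eta$-close to $\pi$, and $\pi(h_1(\Gamma))$ misses $\pi(F)$.
\end{lemma}

\begin{proof}
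First we arrange that no component of $\Gamma$ lies in a single fiber. Suppose a component lies in the fiber $E$. Let $V$ be a very small disk about $\pi(E)$, and let $O$ be the component of $\pi^{-1}(V)\cap\Omega$ containing the curve. Then $O\not\subset E$, since otherwise $\partial O\subset E\cap F$ would have at most one point. So an isotopy supported in $O$ moves part of the curve out of $E$ and leaves part of it in $E$. Treat the components in turn, with successively smaller disks.

Next triangulate $J$ finely. For each open simplex $s$, choose a small Jordan domain $V_s\supset s$. Do this so that the domains belonging to the $k$-simplices are pairwise disjoint and miss the $(k-1)$-skeleton. Take all their diameters smaller than $\eta/10$, than $\diam\pi(F)$, and than one tenth of the diameter of the image of each component of $\Gamma$.

For $k=0,1,2$ in turn, apply Lemma \ref{lem:engulf} to each $k$-simplex $s$, with $V=V_s$ and $A=\pi(F)\cap\overline s$. The previous rounds have cleared the $(k-1)$-skeleton, so $A\cap\pi(\Gamma)\subset s$. In each round, the image of a point moves within at most one $V_s$. This gives the bound $\eta$. It also ensures that no component of $\Gamma$ ever lies in a set $\pi^{-1}(V_s)$.
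\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shrink}]
Assume first that every fiber with more than one point meets $F$.

Let $\ep>0$. Since $\pi$ is injective on the compact set $F$, every small $\eta$ has this property: if $x,y$ are within $\eta$ of $F$ and $\dist(\pi(x),\pi(y))\le2\eta$, then $\dist(x,y)<\ep$. Let $S\subset\Omega$ be a compact smooth surface containing all points at distance $\ge\eta$ from $F$. Apply Lemma \ref{lem:clear} to $\Gamma=\partial S$. A nontrivial fiber of $\pi\circ h_1$ is connected, meets $F$, and misses $\partial S$. So it misses $S$. Its image under $\pi$ has diameter at most $2\eta$. Hence all fibers of $\pi\circ h_1$ have diameter $<\ep$.

We iterate this step, as in the proof of Bing's shrinking criterion \cite{D}. Put $\psi_0=\pi$. At step $j\ge1$, apply the previous paragraph to $\psi_{j-1}$, with $\ep=2^{-j}$ and a control $\eta_j\le2^{-j}$, to obtain a tame map $\psi_j$. By compactness there is $s_j>0$ such that
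\[ \dist(x,y)\ge2^{-j}\quad\Longrightarrow\quad\dist(\psi_j(x),\psi_j(y))\ge s_j. \]
Choose the later controls so that $\sum_{i>j}\eta_i<s_j/3$ for every $j$.

Concatenating the isotopies gives homeomorphisms $H_t$, $0\le t<1$, that fix $F$ pointwise. As $t\to1$, the maps $\pi\circ H_t$ converge uniformly to a surjection $\theta$. By the choice of controls, $\theta$ is injective, so it is a homeomorphism. Precomposing with $H_t^{-1}$ shows that $\theta\circ H_t^{-1}\to\pi$ uniformly. Thus $\pi_t=H_t^{-1}$ and $\pi_1=\theta^{-1}\circ\pi$ form the required pseudo-isotopy.

In the general case, put $K=\pi^{-1}(\pi(F))$. Apply Theorem \ref{thm:sieb} to $\pi:S^2-K\to J-\pi(F)$, with $e(x)=\dist(\pi(x),\pi(F))$. The homotopy $u_t$ extends continuously by $\pi$ on $K$. The map $u_0$ is cell-like, and its nontrivial fibers are fibers of $\pi$ that meet $F$. So the formula $q_t\circ u_0=u_t$ defines a pseudo-isotopy $q_t$ of $J$ fixing $\pi(F)$ pointwise.

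Since $\pi=q_1\circ u_0$, the map $u_0$ is tame along $F$. The first case gives $u_0=\theta\circ\pi'_1$ for a pseudo-isotopy $\pi'_t$ fixing $F$ pointwise. Then $\pi_t=\theta^{-1}\circ q_t\circ\theta\circ\pi'_t$ has the required properties.
\end{proof}

\section{Proof of necessity}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(1)\Rightarrow(2)$]
Let $g$ be expanding and homotopic to $f$ relative to $P$. Take a cover as in the definition of expansion. Let $\delta$ be a Lebesgue number for it, and let $\mu_n\to0$ be the mesh of its $n$th pullback. Write $f^n=g^n\circ h_n$ as in Lemma \ref{lem:isotopy}.

If $\gamma$ is a path in $X_n$, then $h_n\circ\gamma$ can be cut into $\ell_n(\gamma)$ pieces of diameter $\le\mu_n$. Given $\ep$, put $j_n=\lfloor\ep/(2\mu_n)\rfloor$, and take $n$ so large that $j_n\ge1$. Grouping $j_n$ consecutive pieces gives $|h_n\circ\gamma|_\ep\le\ell_n(\gamma)/j_n+1$.

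The path $\gamma$ is homotopic in $X$ to $h_n\circ\gamma$ with a track of the isotopy attached at each end. By uniform continuity, $|\cdot|_\ep$ is bounded on these tracks. Hence $\kappa_n(\delta,\ep)\le1/j_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}, $(1)\Rightarrow(2)$]
Suppose $\pi\circ f=g\circ\pi$, with $g$ acting on $S^2$, and take a cover for $g$ and numbers $\mu_n$ as above. Choose $\delta$ so that $2\delta$ is a Lebesgue number of the cover and is fine for $\pi(Q)$. By Theorem \ref{thm:sieb}, there is a homeomorphism $h$ that is $\eta$-close to $\pi$, where $\eta\le\delta/100$ is as small as we like. For small $\eta$, some homeomorphism moving points by at most $\delta/2$ carries $h(Q)$ to $\pi(Q)$. So $\delta$ is fine for $h(Q)$.

Replace $f$, $Q$ and $\pi$ by $h\circ f\circ h^{-1}$, $h(Q)$ and $\pi\circ h^{-1}$. Now $\pi$ is $\eta$-close to the identity. If $\ell_n(\gamma)=1$, then $g^n\circ\pi\circ\gamma$ has diameter $<2\delta$, so $\pi\circ\gamma$ has diameter $\le\mu_n$. A concatenation of $\lfloor\eta/\mu_n\rfloor$ such paths therefore has diameter $\le3\eta<\delta/20$. Hence $\kappa_n(\delta,\delta/20)\to0$.
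\end{proof}

\section{Proof of sufficiency}

The implication $(2)\Rightarrow(1)$ of Theorem \ref{thm:factor} was proved in \S\ref{sec:model}.

Suppose now that $\phi$ is contracting. Choose $Q_0$ and $Q$ as in Theorem \ref{thm:factor}, and decrease $\delta$ until it is fine for $Q$. Then \S\ref{sec:model} provides $\pi:S^2\to J$ and an expanding map $g$.

\begin{prop}\label{prop:tame}
The map $\pi$ is tame along $\cP$.
\end{prop}

\begin{proof}
Lemma \ref{lem:diam} applies for all small $\ep$, so $\pi$ is injective on $\cP$. Let $p\in\cP$, and let $D$ be an open neighborhood of $p$.

If $p$ is isolated in $\cP$, choose a round disk $V$ with $V\cap\pi(\cP)=\{\pi(p)\}$. Then $\pi^{-1}(V)\cap\Omega$ is a disk punctured at $p$. Its fundamental group is carried by any small punctured disk about $p$. So every crosscut in $\pi^{-1}(V)$ compresses into $D$.

If $p$ is not isolated, choose round disks $D_1\subsetneq D_2\subset D$ about $p$ with generic boundaries. Let $\ep$ be the difference of their radii. Fix $n$ so large that $U=U_n(p)$ satisfies $U\cap\cP\subset D_1$ and that $\kappa_n(\delta,\ep)(4R+4)<1$. The set $U$ contains $\pi^{-1}(V)$ for some neighborhood $V$ of $\pi(p)$. So it suffices to show that every crosscut $\gamma$ in $U$ compresses into $D_2$.

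Suppose first that $\ell_n(\gamma)\le2R+1$. Remove very short initial and final portions of $\gamma$, and perturb the rest within $\Omega$ into $X_n$. Small disks about the endpoints of $\gamma$ meet $P$, so Lemma \ref{lem:anchor} applies to the resulting path. Lemma \ref{lem:omega} then shows that $\gamma$ compresses into $D_2$.

For a general crosscut $\gamma:[0,1]\to U$ and for $0<t<1$, choose a path $\lambda_t$ in $U$ that starts at $\gamma(t)$, meets $\cP$ exactly at its end, and has $\ell_n(\lambda_t)\le R$. Such a path is obtained by stopping a path from $\gamma(t)$ to $p$ when it first meets $\cP$. For $t$ near $0$ or $1$, take $\lambda_t$ to be the short remaining portion of $\gamma$.

Lift the interior of $\gamma$, and lift each $\lambda_t$ starting from it. If $s$ is near $t$, then $\lambda_t^{-1}\cdot\gamma|_{[t,s]}\cdot\lambda_s$ is a crosscut in $U$ with $\ell_n\le2R+1$. So the sheet over $D_2$ in which the lift of $\lambda_t$ ends is locally constant in $t$, and hence constant. Thus $\gamma$ compresses into $D_2$.
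\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, $(2)\Rightarrow(3)\Rightarrow(1)$]
By Propositions \ref{prop:tame} and \ref{prop:shrink}, we have $\pi=\theta\circ\pi_1$ for a pseudo-isotopy $\pi_t$ fixing $\cP$ pointwise. The map $\pi_1$ semiconjugates $f$ to the expanding branched covering $\theta^{-1}\circ g\circ\theta$. This is (3).

Given (3), put $f_t=\pi_t\circ f\circ\pi_t^{-1}$ for $t<1$, and $f_1=g$. As $t\to1$,
\[ \sup_x\dist(f_t(x),g(x))=\sup_y\dist\big(\pi_t(f(y)),g(\pi_t(y))\big)\longrightarrow0. \]
So $f_t$ is a continuous path of branched coverings that agree on $P$. For $t<1$ they have the same critical values as $f$. Since preimages persist under small perturbations, $\#g^{-1}(y)\le\#f^{-1}(y)$ for each critical value $y$ of $f$. So these points are critical values of $g$, and by the Riemann--Hurwitz formula $g$ has no others. This proves (1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
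Take $r\le r_0/3$ so small that, for every round disk $B'$ of radius $3r$ and every $m\ge0$, each component of $f^{-m}(B')$ contains at most one critical value of $f$. For large $m$ this follows from the hypothesis. For the finitely many other $m$, it holds once $r$ is small. By induction, all these components are simply connected.

Choose finitely many closed round disks $B$ of radius $2r$ such that every set of diameter $<r$ lies in one of them. Let $B'$ be the concentric open disks of radius $3r$. Fix $\ep>0$. For all large $m$, the components of $f^{-m}(B')$ that meet $\cP$ have diameter $<\ep$. Each other component is a simply connected domain in $X$, so $\|\cdot\|_\ep$ is bounded on paths in its compact part over $B$. By Lemma \ref{lem:paths},
\[ \kappa_m(r,\ep)<\infty\qquad\text{for all }m\ge m_0(\ep). \]

Suppose $\kappa_n(r,r)<1$. For $m_0\le m<m_0+n$, inequality \eqref{eq:submult} gives $\kappa_{kn+m}(r,\ep)\le\kappa_n(r,r)^k\kappa_m(r,\ep)\to0$ as $k\to\infty$. So $\phi$ is contracting. Conversely, if $\phi$ is contracting with scale $\delta$, fix $m\ge m_0(\delta)$. Then $\kappa_{m+n}(r,r)\le\kappa_m(r,\delta)\kappa_n(\delta,r)\to0$. The corollary now follows from Theorem \ref{thm:main}.
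\end{proof}

\end{document}
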